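# The limiting singularity spectrum of near-wall plumes and wall heat flux in turbulent convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planforms of near-wall plumes have been reported to share a multifractal spectrum over one decade of Rayleigh number and five octaves of length. We bound this spectrum from the Boussinesq equations, for all Rayleigh numbers, Prandtl numbers, aspect ratios and moment orders $q$, allowing a weak flow through the wall. If the heat transport follows the classical law at large Prandtl number, or the ultimate law, the spectrum of every flux-carrying planform tends to the single point $\alpha=f=2$, with error $O(\ln\ln Ra/\ln Ra)$. In these regimes the spectrum is universal, and its width is an effect of the finite range of scales. For impermeable plates, the dimensions of the local wall heat flux also tend to 2 for $0\le q<3$. This follows from a comparison inequality which extends the bounds of Howard and of Choffrut, Nobili and Otto from the mean flux to its higher moments.

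## 1. Introduction

In turbulent Rayleigh–Bénard convection, heat leaves the hot plate in thin sheets whose roots form a branching network of line plumes. The flow is controlled by the Rayleigh number $Ra=g\beta\Delta T H^3/\nu\kappa$, the Prandtl number $Pr=\nu/\kappa$ and the aspect ratio $L$, and its heat transport is measured by the Nusselt number $Nu$. Here $g\beta\Delta T$ is the imposed buoyancy difference, $H$ the depth, $\nu$ the viscosity and $\kappa$ the diffusivity. In solutal convection the Schmidt number replaces $Pr$.

Puthenveettil, Ananthakrishna & Arakeri (2005, PAA below) box-counted binary images of this network for $Ra\sim10^{10}$–$10^{11}$ at Schmidt number 602. Over a scale range of $2^5$ they found one singularity spectrum $f(\alpha)$, insensitive to the flux, the wind, the aspect ratio and a weak through-flow. Their tabulated dimensions run from $D_{-2}=2.13$ to $D_5=1.86$. Later studies quantified the length of the plumes (Puthenveettil et al. 2011), their merging (Gunasegarane & Puthenveettil 2014) and their hierarchical aggregation (Shevkar et al. 2025). Non-fractal images can show apparent fractal or multifractal scaling over a short range (Hamburger, Biham & Avnir 1996; Bird et al. 2006). That observation does not decide whether real plumes retreat onto a fractal set as $Ra$ grows.

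Rigorous work on convection has concentrated on the mean flux. The bound $Nu\le CRa^{1/2}$ is due to Howard (1963) and Doering & Constantin (1996). At infinite $Pr$ the exponent is $1/3$ up to logarithms (Constantin & Doering 1999), with refinements by Otto & Seis (2011) and Chanillo & Malchiodi (2020). With the finite-$Pr$ result of Choffrut, Nobili & Otto (2016), one has $Nu\le CJ$, where

$$
J=\min\Big\{Ra^{1/2},\ (Ra\ln Ra)^{1/3}+(Ra\ln Ra/Pr)^{1/2}\Big\}.\tag{1.1}
$$

For the wall shear of a Navier–Stokes flow, Vasseur & Yang (2021) bounded local averages in weak $L^{3/2}$ by the dissipation. We know of no derivation of the plume spectrum from the equations of motion, nor of corresponding bounds on higher moments of the wall heat flux at finite $Pr$.

In this paper we supply both. Theorem 1 bounds the distance of the whole planform spectrum from the point $(2,2)$ in terms of $Ra$, $Pr$ and $Nu$. Theorem 2 treats the local wall flux $j$, which retains the intensity information that a binary image discards. It gives

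$$
\langle(j-2)_+^3\rangle\le 3Ra(Nu-1),\qquad \langle j^q\rangle\le C_q\,Nu\,J^{q-1}\quad(1<q<3),
$$

where $y_+=\max(y,0)$. Since $Nu^q\le\langle j^q\rangle$, the second inequality contains $Nu\le CJ$. No closure or plume model is used.

## 2. Problem setup and image definition

We scale length by $H$, time by $H^2/\kappa$ and temperature by $\Delta T$. The layer $0<z<1$ has period $L$ in $x$ and $y$. The velocity is $V\mathbf e_z+\mathbf u$, where the constant $V$ is a through-flow, and $w=\mathbf u\cdot\mathbf e_z$. The equations are

$$
\begin{aligned}
Pr^{-1}(\partial_t+V\partial_z+\mathbf u\cdot\nabla)\mathbf u+\nabla p&=\nabla^2\mathbf u+Ra\,T\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,\\
(\partial_t+V\partial_z+\mathbf u\cdot\nabla)T&=\nabla^2T,
\end{aligned}\tag{2.1}
$$

with $\mathbf u=0$ on both plates, $T=1$ at $z=0$ and $T=0$ at $z=1$. Ordinary Rayleigh–Bénard convection is the case $V=0$. We take $Ra\ge3$.

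We consider solutions that are smooth and bounded, with their derivatives, for all $t\in\mathbb R$. These bounds enter none of the estimates. The maximum principle gives $0\le T\le1$. Angle brackets denote the average over a horizontal plane and over time. If time averages fail to converge, one fixed generalised (Banach) limit is used throughout. We write

$$
\bar T=\langle T\rangle,\qquad j=-\partial_zT|_{z=0}\ge0,\qquad Nu=\langle j\rangle .
$$

The through-flow is weak in the sense that $|V|\le b\min(Nu,Pr)$ for a fixed $b$. Constants $c,C$ may depend on $b$, but never on $Ra$, $Pr$, $L$ or the solution.

The mean heat and energy balances are

$$
\langle wT\rangle=Nu+V(1-\bar T)+\bar T',\qquad
\mathcal E:=\int_0^1\langle|\nabla\mathbf u|^2\rangle dz=Ra\int_0^1\langle wT\rangle dz .\tag{2.2}
$$

Thus $\mathcal E\le(1+b)Ra\,Nu$, and $\mathcal E=Ra(Nu-1)$ when $V=0$.

By incompressibility, a horizontal Fourier mode of wavenumber $k\neq0$ contributes at least

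$$
\int_0^1\big(k^{-2}|\hat w''|^2+2|\hat w'|^2+k^2|\hat w|^2\big)dz\ge4\int_0^1|\hat w'|^2dz
$$

to $\mathcal E$, and $w$ has zero horizontal mean. Hence $\int\langle(\partial_zw)^2\rangle dz\le\mathcal E/4$. The Cauchy–Schwarz and Hardy inequalities now give

$$
\langle w^2\rangle\le\frac{z\mathcal E}{4},\qquad
\int_0^1\frac{\langle w^2\rangle}{z^2}dz\le\mathcal E,\qquad
\int_0^1\frac{\langle|\mathbf u\cdot\nabla\mathbf u|\rangle}{z}dz\le2\mathcal E .\tag{2.3}
$$

A *planform* $\mathcal P$ is the set of points $(x,y,t)$, at a fixed height $z$, that some criterion labels as plume. Its image at one instant is a *frame*, in which a pixel is white if it meets $\mathcal P$. The white fraction of the frame is denoted by $\phi(t)$.

## 3. The plume planforms

### 3.1 Vertical velocity near the wall

Sparse plumes could carry the heat only by moving fast. The following estimate limits how much transport fast motion can provide.

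**Lemma 1.** *There is a constant $C_1$ such that, with $W(z)=C_1Ra\,z^2\ln(e/z)$,*

$$
\big\langle(|w|-W(z))_+\big\rangle\le W(z)\,Nu/Pr\qquad(0<z<1).\tag{3.1}
$$

The proof is in Appendix A. We follow Choffrut et al. (2016) in separating the responses to buoyancy and to inertia, and in controlling inertia by the last inequality of (2.3). They estimate both responses in the mean. Here the response to buoyancy must be bounded at every point, as Constantin & Doering (1999) did for infinite $Pr$. Note that $W$ increases on $(0,1]$.

### 3.2 Area covered by the plumes

Fix $0<\gamma\le1/2$ and $\zeta\ge1$, and take a planform at a height $z\le\zeta/Nu$, that is, within a fixed number of boundary layer thicknesses of the plate.

**Proposition 1.** *There are positive constants $c,C$, depending only on $b,\gamma,\zeta$, with the following property. Set*

$$
\phi_0=c\,\frac{Nu^2}{Ra}\ \ \text{for any }Pr,\qquad\text{or}\qquad
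\phi_0=c\,\frac{Nu^3}{Ra\ln Ra}\ \ \text{if }Pr\ge C\,\frac{Ra\ln Ra}{Nu^2}.\tag{3.2}
$$

*Then $\langle1_{\mathcal P}\rangle\ge\phi_0$ in each of these cases:*

*(a) $\langle|w|1_{\mathcal P}\rangle\ge\gamma Nu$;*

*(b) $\langle wT\rangle\ge\gamma Nu$, and $\mathcal P=\{T>\bar T+s\}$ with $s\le\phi_0$.*

Since $|wT|\le|w|$, case (a) covers every criterion and threshold for which the selected plumes convect a flux of at least $\gamma Nu$. Both cases occur. If $V\ge0$ and $Nu\ge2$, integrating (2.2) over $0<z<2/Nu$ shows that $\langle wT\rangle\ge Nu/2$ at some height in this interval. There (b) applies with $\gamma=1/2$, and the upwelling region $\{w>0\}$ satisfies (a).

*Proof.* We first find a speed $U$ such that

$$
\langle(|w|-U)_+\rangle\le\gamma Nu/2,\qquad \gamma Nu/(8U)\ge\phi_0 .\tag{3.3}
$$

For any $Pr$, take $U=z\mathcal E/(8\gamma Nu)$. The first condition follows from $(y-U)_+\le y^2/4U$ and (2.3). The second holds for small $c$, because $U\le C'Ra/Nu$.

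For the second choice of $\phi_0$, take $U=W(z)$. In both cases (a) and (b) we have $\langle|w|\rangle\ge\gamma Nu$, so (2.3) gives $Nu\le C'Ra$. Therefore $W(z)\le C''Ra\ln Ra/Nu^2$. Lemma 1 then gives (3.3) if $C$ is large and $c$ is small.

In case (a), $\gamma Nu\le U\langle1_{\mathcal P}\rangle+\gamma Nu/2$, which gives the result.

In case (b), put $T'=T-\bar T$, so that $|T'|\le1$ and $\langle T'\rangle=0$. Then

$$
\gamma Nu\le\langle wT'\rangle\le U\langle|T'|\rangle+\gamma Nu/2 .
$$

Hence $\langle T'_+\rangle=\tfrac12\langle|T'|\rangle\ge2\phi_0$. On the other hand $T'_+\le\phi_0+1_{\mathcal P}$. Thus $\langle1_{\mathcal P}\rangle\ge\phi_0$. ∎

## 4. Multifractal analysis

### 4.1 Method and range of scales

Divide a frame into square boxes of side $\ell<L$, each containing $m\times m$ pixels, and put $\varepsilon=\ell/L$. Let $P_i$ be the share of the white pixels lying in box $i$. With sums taken over non-empty boxes, set $Z_q=\sum P_i^q$ and $\mu_i=P_i^q/Z_q$. The generalised dimensions, and the exponents of Chhabra & Jensen (1989) used by PAA, are

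$$
D_q=\frac{\ln Z_q}{(q-1)\ln\varepsilon},\qquad
\alpha(q)=\frac{\sum\mu_i\ln P_i}{\ln\varepsilon},\qquad
f(q)=\frac{\sum\mu_i\ln\mu_i}{\ln\varepsilon},\tag{4.1}
$$

with $D_1$ defined by continuity. The numerators vanish at $\ell=L$. These exponents are therefore the mean slopes over the range from $L$ to $\ell$, and they equal the fitted slopes whenever a power law holds across that range.

### 4.2 The spectrum of the planform

**Theorem 1.** *Let $\mathcal P$ be as in Proposition 1 and let $0<\eta<1$. Apart from frames which together hold at most a fraction $\eta$ of the time-averaged white area, every frame satisfies, for all real $q$,*

$$
\max\Big\{|D_q-2|,\ |\alpha(q)-2|,\ \frac{|f(q)-2|}{1+|q|}\Big\}\le\frac{\ln\big(m^2/\eta\phi_0\big)}{\ln(L/\ell)} .\tag{4.2}
$$

*For $q\ge0$ the same frames satisfy, at any pixel size,*

$$
0\le2-D_q\le\frac{\ln(1/\eta\phi_0)}{\ln(L/\ell)} .\tag{4.3}
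$$

*Proof.* By Proposition 1 the time average of $\phi(t)$ is at least $\phi_0$. Frames with $\phi(t)<\eta\phi_0$ therefore hold at most a fraction $\eta$ of the white area. In any other frame we use an elementary count, in the spirit of Bird et al. (2006). A non-empty box has between 1 and $m^2$ white pixels, so

$$
\varepsilon^2/(m^2\phi)\le P_i\le\varepsilon^2/\phi .
$$

All the numbers $\ln P_i/\ln\varepsilon$ thus lie in the interval

$$
I=\Big[\,2-\frac{\ln(1/\phi)}{\ln(L/\ell)},\ \ 2+\frac{\ln(m^2\phi)}{\ln(L/\ell)}\Big],
$$

whose length is $\ln m^2/\ln(L/\ell)$. Their weighted average $\alpha(q)$ lies in $I$. So does $D_q$, because $Z_q^{1/(q-1)}=(\sum P_iP_i^{q-1})^{1/(q-1)}$ is a power mean of the $P_i$. Finally $f=D_q+q(\alpha-D_q)$, which gives (4.2).

Power means increase with their order, so $D_q\le D_0\le2$ for $q\ge0$. The left end of $I$ then gives (4.3). ∎

Consider now two regimes, with $n$ a fixed number:

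- **(i) Classical, at large Prandtl number:** $Nu\ge Ra^{1/3}(\ln Ra)^{-n}$ and $Pr\ge C\,Ra\ln Ra/Nu^2$.
- **(ii) Ultimate** (Kraichnan 1962): $Nu\ge Ra^{1/2}(\ln Ra)^{-n}$, at any $Pr$.

In both, $1/\phi_0$ is at most a power of $\ln Ra$. Keep $m$ bounded and $L$ bounded below, let $\ell$ be a fixed multiple of $1/Nu$, and take $\eta=1/\ln Ra$. Then, for every real $q$,

$$
D_q,\ \alpha(q),\ f(q)=2+O\Big(\frac{\ln\ln Ra}{\ln Ra}\Big).\tag{4.4}
$$

The narrowing of the spectrum at fixed $m$ is a property of binary images. The equations of motion determine where it narrows to: they exclude a limiting dimension below 2.

### 4.3 The spectrum of the wall flux

The flux $j$ is not binary, and no pixel count prevents it from concentrating on a sparse set. We control it by comparison with the vertical velocity. In this subsection $V=0$, and $c_0=e/(e-1)\approx1.582$.

**Lemma 2.** *For $0<d\le1$,*

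$$
\Big\langle\Big(j-\frac{c_0}{d}\Big)_+\Big\rangle\le\frac{c_0}{d}\int_0^d\Big\langle\Big(|w|-\frac1d\Big)_+\Big\rangle dz .\tag{4.5}
$$

The proof rests on reciprocity under flow reversal, a known device in heat transfer (see Vandadi, Jafari Kang & Masoud 2016). We apply it to a plate that is heated only where $j$ is large. The momentum equation is not used.

*Proof.* Let $\psi_0$ be a smooth function of $j(x,y,t)$ with values in $[0,1]$. Let $\psi$ be the bounded solution of

$$
-\partial_t\psi-\mathbf u\cdot\nabla\psi=\nabla^2\psi,\qquad \psi|_{z=0}=\psi_0,\qquad\psi|_{z=1}=0 .
$$

To construct it, solve backwards in time from the data $(1-z)\psi_0$ at $t=\tau$ and let $\tau\to\infty$. The limit exists because differences of solutions decay exponentially in $L^2$. The maximum principle gives $0\le\psi\le1$, and parabolic regularity bounds its derivatives.

With $\theta=1-T$, the equations for $\theta$ and $\psi$ combine to give

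$$
\partial_t(\theta\psi)+\nabla\cdot(\mathbf u\theta\psi-\psi\nabla\theta+\theta\nabla\psi)=0 .
$$

The average of the vertical component of this flux is independent of $z$. Put $\Psi=\langle\psi\rangle$. Comparing the two plates gives

$$
Q:=\langle j\psi_0\rangle=-\Psi'(1).
$$

Averaging the equation for $\psi$ shows that $\Psi'+\langle w\psi\rangle$ is constant, and hence equal to $-Q$. Write $R(z)=\langle(|w|-1/d)_+\rangle$. Since $0\le\psi\le1$,

$$
\Psi'\le-Q+\Psi/d+R .
$$

Multiply by $e^{-z/d}$ and integrate over $(0,d)$. As $\Psi(d)\ge0$ and $\Psi(0)=\langle\psi_0\rangle$,

$$
\frac{Qd}{c_0}\le\langle\psi_0\rangle+\int_0^dR\,dz,\qquad\text{that is,}\qquad
\Big\langle\Big(j-\frac{c_0}d\Big)\psi_0\Big\rangle\le\frac{c_0}d\int_0^dR\,dz .
$$

Choose $\psi_0=0$ for $j\le c_0/d$ and $\psi_0=1$ for $j\ge c_0/d+\varepsilon_0$. The left side is then at least $\langle(j-c_0/d)_+\rangle-\varepsilon_0$. Let $\varepsilon_0\to0$. ∎

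To define the dimensions $D_q^{\,j}$ of the flux, take $P_i=(L^2Nu)^{-1}\int_{\text{box }i}j\,dx\,dy$, and let $Z_q$ in (4.1) be the time average of $\sum P_i^q$.

**Theorem 2.** *For all $Pr$ and $L$,*

$$
\langle(j-c_0)_+^3\rangle\le3Ra(Nu-1),\tag{4.6}
$$

$$
\langle j^q\rangle\le C_q\,Nu\,J^{q-1}\qquad(1<q<3).\tag{4.7}
$$

*Consequently, for every box size and $0\le q<3$,*

$$
0\le2-D_q^{\,j}\le\frac{\ln(C_q'J/Nu)}{\ln(L/\ell)} .\tag{4.8}
$$

*Proof.* Put $d=c_0/\lambda$ in (4.5) and use $(y-1/d)_+\le y^2d/4$. For $\lambda\ge c_0$ this gives

$$
\langle(j-\lambda)_+\rangle\le\frac{c_0}4\int_0^{c_0/\lambda}\langle w^2\rangle dz .
$$

Now $(j-c_0)_+^3=6\int_{c_0}^\infty(\lambda-c_0)(j-\lambda)_+d\lambda$. Bound $\lambda-c_0$ by $\lambda$ and exchange the integrals. By (2.3) and $c_0^3<4$,

$$
\langle(j-c_0)_+^3\rangle\le\frac{3c_0^3}{4}\int_0^1\frac{\langle w^2\rangle}{z^2}dz\le3\mathcal E ,
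$$

which is (4.6).

In particular $\langle j^3\rangle\le CRa\,Nu$. Hölder's inequality between the first and third moments gives $\langle j^q\rangle\le CNu\,Ra^{(q-1)/2}$. This proves (4.7) when $J=Ra^{1/2}$.

Suppose instead that the second entry in (1.1) is the smaller. Let $\lambda_1=C_2J$, so that $\lambda_1\ge C_2(Ra\ln Ra)^{1/3}$. If $C_2$ is large enough, every $\lambda\ge\lambda_1$ has $d=c_0/\lambda<1$ and

$$
d\,W(d)=C_1Ra\,d^3\ln(e/d)\le1 .
$$

Thus $W(z)\le1/d$ for $z\le d$, and Lemmas 1 and 2 give the tail bound

$$
\langle(j-\lambda)_+\rangle\le c_0W(d)\frac{Nu}{Pr}\le C\,\frac{Ra\,Nu}{Pr}\,\frac{\ln\lambda}{\lambda^2}\qquad(\lambda\ge\lambda_1).\tag{4.9}
$$

Write $j^q=q(q-1)\int_0^\infty\lambda^{q-2}(j-\lambda)_+d\lambda$. Use $(j-\lambda)_+\le j$ below $\lambda_1$ and (4.9) above it. For $1<q<3$,

$$
\langle j^q\rangle\le qNu\,\lambda_1^{q-1}+C_q\frac{Ra\,Nu}{Pr}\lambda_1^{q-3}\ln\lambda_1 .
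$$

Here $\ln\lambda_1\le C\ln Ra$ and $Ra\ln Ra/Pr\le J^2$, so (4.7) follows.

Finally let $j_\ell$ be the box average of $j$. Then $Z_q=\varepsilon^{2(q-1)}\langle j_\ell^q\rangle/Nu^q$. For $q>1$, Jensen's inequality gives $Nu^q\le\langle j_\ell^q\rangle\le\langle j^q\rangle$. This proves (4.8) for $1<q<3$. It extends to $0\le q\le1$ because $D_q^{\,j}$ is non-increasing in $q$ and $D_0^{\,j}\le2$. ∎

In regimes (i) and (ii), $J/Nu$ is at most a power of $\ln Ra$. Hence $D_q^{\,j}$ tends to 2 at the rate (4.4).

The order three in (4.6) cannot be raised using the dissipation alone. For $L\ge1$ and all large $\lambda$, there is a steady incompressible no-slip flow with $\mathcal E\le\lambda^3$ and $Nu\ge c\lambda$ (Kumar 2022, Theorem 1.1). Switch this flow on for a fraction $\lambda^{-3}$ of a very long period. The mean dissipation stays bounded, while Jensen's inequality gives $\langle j^q\rangle\ge c_q\lambda^{q-3}$, which diverges for $q>3$. These flows are prescribed, and are not driven by buoyancy.

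## 5. Discussion and conclusions

For boxes of the size of the boundary layer, the theorems give the following limits as $Ra\to\infty$.

| Regime | Planform $D_q$, all real $q$ | Flux $D_q^{\,j}$, $0\le q<3$ |
|---|---|---|
| $Nu\sim Ra^{1/3}$, $Pr\ge CRa^{1/3}\ln Ra$ | $2$ | $2$ |
| $Nu\sim Ra^{1/3}$, $Pr\sim Ra^p$, $0\le p\le1/3$ | at least $1$ | at least $3(1+p)/2$ |
| $Nu\sim Ra^{1/2}$ up to logarithms | $2$ | $2$ |

In the first and last rows the spectrum is common to all flows, as PAA proposed, but it is not multifractal in the limit. The bounds do not involve the strength or form of the wind, and the aspect ratio enters only through the range $L/\ell$. More generally, (4.8) shows that $D_q^{\,j}$ can stay below 2, for some $0\le q<3$, only if $Nu$ falls short of $J$ by a power of $Ra$.

The result also restricts the multiplicative description of the planform. Quarter the boxes $N$ times, so that $\ell=2^{-N}L$, and let $M$ be the ratio of the measure of a box to that of its parent. Let $v_k$ be the sum $\sum(M-\frac14)^2$ over four siblings at stage $k$, averaged over the parents with their measures as weights. Pinsker's inequality gives $\sum M\ln4M\ge\sum(M-\frac14)^2$. The chain rule for entropy and (4.3) then give

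$$
\sum_{k=1}^Nv_k\le(2-D_1)\ln(L/\ell)\le\ln(1/\eta\phi_0).
$$

In regimes (i) and (ii) the right side is $O(\ln\ln Ra)$, while $N$ grows like $\ln Ra$. No fixed non-degenerate distribution of multipliers can therefore hold at all stages. A collapse of standardised distributions does not test this, because standardising removes the variance.

The measurements of PAA are compatible with these conclusions. Their value $D_5=1.86$ over a range $2^5$ corresponds to a contrast in box coverage of only $32^{0.14}\approx1.6$. A discriminating quantity for future measurements is $(2-D_q)\ln(L/\ell)$. It would grow like $\ln Ra$ for a multifractal, but can grow at most like $\ln\ln Ra$ in regimes (i) and (ii).

The results have three limitations.

- The inequalities hold for all the solutions described in §2, but the limit (4.4) takes the growth of $Nu$ as an input. Some such input is unavoidable, since pure conduction also solves (2.1).
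- We have not evaluated $C_1$, so the bounds give no numerical prediction at the parameters of PAA. Regime (i), with periodic sides and uniform through-flow, is a large-Schmidt-number idealisation of their experiment.
- The limits in the middle row of the table are in general only bounded. Theorem 2 does not determine the flux dimensions for $q<0$ or $q>3$.

## Appendix A. Proof of Lemma 1

Put $t'=Pr\,t$ and $a=V/Pr$, so that $|a|\le b$. Let $\mathbf F=Ra\,T\mathbf e_z-Pr^{-1}\mathbf u\cdot\nabla\mathbf u$, with horizontal part $\mathbf F_\parallel$. Eliminating the pressure from (2.1) gives

$$
(\nabla^2-\partial_{t'}-a\partial_z)\nabla^2w=\partial_z\nabla_\parallel\cdot\mathbf F_\parallel-\nabla_\parallel^2F_z,\qquad w=\partial_zw=0\ \text{ at }z=0,1.\tag{A1}
$$

Fix $z$, and write $h$ for the running height. Let $(\mathbf k,\omega)$ be the Fourier variables of $(x,y,t')$, and put $\sigma=\mathbf k\cdot\mathbf k$. On $H_0^2(0,1)$ define

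$$
B(g,v)=\int_0^1\big[g''v''+(2\sigma+i\omega)g'v'+\sigma(\sigma+i\omega)gv+a\,g'(v''-\sigma v)\big]dh .
$$

The Green function $g$ is defined by $B(g,v)=v(z)$ for all $v\in H_0^2$. For a Fourier mode, testing (A1) against $g$ gives

$$
\hat w(z)=\int_0^1\big(\sigma g\,\hat F_z-ig'\,\mathbf k\cdot\hat{\mathbf F}_\parallel\big)dh .\tag{A2}
$$

We estimate the $L^1$ norms of the corresponding convolution kernels.

**Frequency blocks.** Let $K$ range over the integer powers of 2, and $S$ over the powers of 2 with $S\ge\max(K,1)$. The block $(K,S)$ is

$$
K/2\le|\mathbf k|\le2K,\qquad S^2/4\le|\omega|\le4S^2,
$$

with the lower limit on $|\omega|$ omitted when $S=\max(K,1)$. Take a smooth partition of unity $\chi_{KS}$ of $\{\mathbf k\ne0\}$, supported on these blocks, with derivatives bounded uniformly in the variables $(\mathbf k/K,\omega/S^2)$.

With $\|\cdot\|$ the $L^2(0,1)$ norm, put

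$$
\|v\|_*^2=\|v''\|^2+S^2\|v'\|^2+K^2S^2\|v\|^2 .
$$

The inequality $\sup|v|^2\le2\|v\|\|v'\|$, applied to $v$ and to $v'$, and the Cauchy–Schwarz inequality give

$$
|v'(h)|+K|v(h)|\le CS^{-1/2}\|v\|_*,\qquad |v(h)|\le h^{1/2}S^{-1}\|v\|_* .\tag{A3}
$$

**Coercivity.** Let $(\mathbf k,\omega)$ be real and in the block. The term containing $a$ in $B(v,\bar v)$ is purely imaginary, so

$$
\operatorname{Re}B(v,\bar v)=\|v''\|^2+2\sigma\|v'\|^2+\sigma^2\|v\|^2 .
$$

Since $\|v\|\le\|v'\|\le\|v''\|$, that term has modulus at most $b\operatorname{Re}B$. Hence

$$
|\omega|(\|v'\|^2+\sigma\|v\|^2)\le|\operatorname{Im}B|+b\operatorname{Re}B .
$$

Now $\sigma+|\omega|\ge S^2/4$ unless $S=1>K$, in which case $\|v\|_*\le C\|v''\|$. In every case $|B(v,\bar v)|\ge c\|v\|_*^2$.

Next make two perturbations, with $\varepsilon_0$ a small constant. First, move $\mathbf k$ and $\omega$ by complex amounts of at most $\varepsilon_0K$ and $\varepsilon_0S^2$. Second, replace $B(v_1,v_2)$ by $B(v_1/\rho,\rho v_2)$, with the Agmon-type weight

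$$
\rho(h)=\exp\Big(\varepsilon_0\sqrt{1+K^2(h-z)^2}\Big),\qquad |\rho'|\le\varepsilon_0K\rho,\quad|\rho''|\le2\varepsilon_0K^2\rho .
$$

Because $S\ge\max(K,1)$, each perturbation changes the form by at most $C\varepsilon_0\|v_1\|_*\|v_2\|_*$. Fix $\varepsilon_0$ so small that coercivity survives. By the Lax–Milgram theorem, $g$ exists and is holomorphic in $(\mathbf k,\omega)$ on this complex neighbourhood of the block. Moreover, for a linear functional $\mathcal R$,

$$
B(g_1,\cdot)=\mathcal R\quad\Longrightarrow\quad\|\rho g_1\|_*\le C\sup_v\frac{|\mathcal R(\rho v)|}{\|v\|_*} .\tag{A4}
$$

**Size of the Green function.** Put $A=z^2(1+Sz)^{-3/2}$. We split $g=g_0+g_1$ so that

$$
\|\rho g_1\|_*\le CS^{1/2}A .\tag{A5}
$$

If $Sz\ge1/2$, take $g_0=0$. By (A3), $|\rho v(z)|\le Cz^{1/2}S^{-1}\|v\|_*$, and (A4) gives (A5).

If $Sz<1/2$, let $\chi$ be smooth, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Take

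$$
g_0(h)=\chi(Sh)\Big[\frac{(z-h)_+^3-z^3}{6}+\frac{z^2h}{2}\Big].
$$

This function belongs to $H_0^2$ and is supported in $h\le1/S$. It satisfies

$$
|g_0|\le Cz^2h,\qquad|g_0'|\le Cz^2,\qquad g_0''''=\delta(h-z)+r,\quad|r|\le Cz^2S^3 .
$$

The remainder $g_1$ solves $B(g_1,\cdot)=\mathcal R$, with

$$
\mathcal R(v)=-\int_0^{1/S}\big[rv+(2\sigma+i\omega)g_0'v'+\sigma(\sigma+i\omega)g_0v+a\,g_0'(v''-\sigma v)\big]dh .
$$

On $(0,1/S)$ the weight $\rho$ is bounded. There (A3) gives $|(\rho v)'|\le CS^{-1/2}\|v\|_*$, and so $|\rho v|\le CS^{-3/2}\|v\|_*$. Each of the first three terms of $\mathcal R(\rho v)$ is therefore at most $Cz^2S^{1/2}\|v\|_*$. The last is at most $Cz^2S^{-1/2}\|v\|_*$ by the Cauchy–Schwarz inequality. Thus (A4) again gives (A5).

Write $E=e^{-\varepsilon_0K|h-z|}$. From (A3), (A5) and the bounds on $g_0$,

$$
|g'|+K|g|\le CAE,\qquad|g|\le C(h/S)^{1/2}AE .\tag{A6}
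$$

**The kernels.** The bounds (A6) hold on the complex neighbourhood of the block. By Cauchy's estimates, they also hold on the block for derivatives of any fixed order in $(\mathbf k/K,\omega/S^2)$. Multiply the symbols in (A2) by $\chi_{KS}$, rescale to these variables and integrate by parts four times in the inverse Fourier transform. The resulting kernels have $L^1(dx\,dy\,dt')$ norm at most $CKAE$. The kernel acting on $F_z$ also has norm at most $CK^2(h/S)^{1/2}AE$.

Let $G(h)$ be the sum of these norms over all blocks, and $G_z(h)$ the sum for the $F_z$ kernel alone. Since $\sum_S(1+Sz)^{-3/2}\le C\ln(e/z)(1+Kz)^{-3/2}$,

$$
G(h)\le Cz^2\ln\frac ez\,\sum_K\frac{Ke^{-\varepsilon_0K|h-z|}}{(1+Kz)^{3/2}}
\le\frac{Cz^2\ln(e/z)}{\max(z,|h-z|)}\le\frac{2Cz^2\ln(e/z)}{h}.\tag{A7}
$$

For $G_z$ we use

$$
\sum_S\frac{S^{-1/2}}{(1+Sz)^{3/2}}\le\frac{CK^{-1/2}}{(1+Kz)^{3/2}},\qquad
\int_0^1h^{1/2}E\,dh\le C\min\Big\{1,\frac{(1+Kz)^{1/2}}{K^{3/2}}\Big\}.
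$$

These give

$$
\int_0^1G_z\,dh\le Cz^2\sum_K\min\{K^{3/2},(1+Kz)^{-1}\}\le Cz^2\ln(e/z).\tag{A8}
$$

**Conclusion.** Extend the solution periodically to the whole plane. For each block, convolve (A1) with the inverse transform of $\chi_{KS}\,g$, which decays rapidly in $(x,y,t')$, and integrate in $h$. This gives the convolution form of (A2) for that frequency component of $w$. The components sum to $w$, which is smooth and has zero horizontal mean. The sum of the kernels converges absolutely by (A7).

Hence $w=w_b+w_i$, where $w_b$ and $w_i$ are the responses to $Ra\,T\mathbf e_z$ and to $-Pr^{-1}\mathbf u\cdot\nabla\mathbf u$. From $0\le T\le1$ and (A8),

$$
|w_b|\le CRa\,z^2\ln(e/z)
$$

at every point. The average $\langle\cdot\rangle$ is invariant under shifts in $x$, $y$ and $t$, so (A7) and (2.3) give

$$
\langle|w_i|\rangle\le\frac1{Pr}\int_0^1G(h)\langle|\mathbf u\cdot\nabla\mathbf u|\rangle\,dh\le Cz^2\ln(e/z)\,\frac{Ra\,Nu}{Pr}.
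$$

Take $C_1$ to be the larger of the two constants. Then $(|w|-W)_+\le|w_i|$, and (3.1) follows. ∎
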